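\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sect}{\mathrm{Sect}}
\newcommand{\dist}{\operatorname{dist}}

\title[Isoperimetry by volume comparison]{An elementary proof of the isoperimetric inequality on manifolds with asymptotically nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Impera, Pigola, Rimoldi and Veronelli: a complete manifold satisfies the Euclidean-type isoperimetric inequality if its sectional curvature is asymptotically non-negative and each of its ends has Euclidean volume growth. The proof works under Abresch's integral condition on the curvature, which is weaker than the decay they assume.

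The main observation is that Bishop's comparison holds with uniform constants from every point $x$, once it is restricted to the points which are closer to $x$ than to the origin. A connectedness argument shows that these points occupy a definite fraction of the volume at infinity, and an integration along rays concludes. No partial differential equation, conformal deformation, asymptotic cone or gluing result is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$, $n\ge2$, supports the Euclidean-type isoperimetric inequality if, for some $C>0$,
\begin{equation}\label{e:isop}
|\partial\Omega|\ge C\,|\Omega|^{\frac{n-1}{n}}
\end{equation}
for all compact domains $\Omega\subset M$ with smooth boundary. By Federer and Fleming \cite{FF}, this amounts to the $L^1$-Sobolev inequality, which can be written as
\begin{equation}\label{e:sob}
\int_\Omega|\nabla h|+\int_{\partial\Omega}h\ge C\left(\int_\Omega h^{\frac n{n-1}}\right)^{\frac{n-1}n}
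\end{equation}
for all such $\Omega$ and all positive smooth functions $h$ on $\Omega$.

When $M$ is complete and $\mathrm{Ric}\ge0$, these inequalities hold exactly when the volume growth is Euclidean. One proof combines an inequality of C. Croke \cite{Croke} with a remark of S.T. Yau: large volume at infinity forces many minimizing geodesics to leave each point (see the account in \cite[Section 1]{IPRV}). Another, due to T. Coulhon and L. Saloff-Coste \cite{CSC}, goes through the doubling property and the Poincar\'e inequality. The sharp constant in all dimensions was obtained by S. Brendle \cite{Brendle}, who extended the ABP argument of X. Cabr\'e \cite{Cabre} to manifolds.

Suppose now that some negative curvature is allowed, and that it decays with the distance $r:=\dist(o,\cdot)$ from an origin $o\in M$. In this setting Y. Dong, H. Lin and L. Lu \cite{DLL} proved \eqref{e:sob} with an additional multiple of $\int_\Omega h$ on the left, while D. Impera, M. Rimoldi and G. Veronelli \cite{IRV} proved \eqref{e:sob} itself under a global smallness condition. D. Impera, S. Pigola, M. Rimoldi and G. Veronelli \cite[Theorem 1.3]{IPRV} then removed the smallness condition for manifolds with $\sect\ge-\kappa_0r^{-n-\epsilon}$ outside a compact set and with Euclidean volume growth on every end. They construct a supersolution of a Schr\"odinger equation, use it to deform the metric conformally, and run a localized, weighted ABP argument. The volume reached by the ABP map is estimated through the Alexandrov geometry of the ideal boundary \cite{Kasue,MNO}, and a capacity argument extends the inequality across a compact set.

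A different line of work obtains global inequalities by gluing local ones on balls far from $o$; see \cite{GSC,Minerbe,Hein} and, for the case of $L^1$, \cite{He}. Under curvature decay, these results take as input a volume bound for such balls and a connectedness property of annuli, which have to be established separately.

The purpose of this note is to prove the theorem of \cite{IPRV} directly from the Bishop and Hessian comparison theorems. For a Borel set $A\subset M$, let
\[
\Theta(A):=\limsup_{s\to\infty}\frac{|A\cap B_s(o)|}{s^n}.
\]
We say that $M$ has \emph{Euclidean volume growth on each end} if, for all large $R$, every unbounded component $E$ of $\{r>R\}$ satisfies $\Theta(E)>0$. This is the volume assumption of \cite{IPRV}, since for large $R$ these components differ by bounded sets from the ends $E_j$ considered there.

\begin{theorem}\label{th:main}
Let $(M^n,g)$, $n\ge 2$, be a complete, connected, non-compact Riemannian manifold with Euclidean volume growth on each end. Suppose that
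\begin{equation}\label{e:curv}
\sect\ge-\kappa(r)\quad\text{on }M,\qquad\int_0^\infty t\,\kappa(t)\,dt<\infty,
\end{equation}
for some continuous non-increasing function $\kappa:[0,\infty)\to[0,\infty)$. Then \eqref{e:isop} and \eqref{e:sob} hold with a constant $C=C(M)>0$.
\end{theorem}

Condition \eqref{e:curv} is the one introduced by U. Abresch \cite{Abresch}. If $\sect\ge-\kappa_0r^{-n-\epsilon}$ outside a compact set, then \eqref{e:curv} holds with $\kappa(t)=\kappa_1(1+t)^{-n-\epsilon}$ and $\kappa_1$ large, because the curvature is bounded on compact sets and $n+\epsilon>2$. Hence we recover the following statement.

\begin{corollary}[{\cite[Theorem 1.3]{IPRV}}]
Let $(M^n,g)$, $n\ge2$, be complete, connected and non-compact, with Euclidean volume growth on each end. If $\sect\ge-\kappa_0r^{-n-\epsilon}$ outside a compact set for some $\kappa_0,\epsilon>0$, then \eqref{e:sob} holds with a constant $C=C(M)>0$.
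\end{corollary}

The proof has two ingredients. The first concerns the Voronoi cell
\[
\{y\in M\,:\,\dist(x,y)\le r(y)\}
\]
of a point $x$ with respect to the pair $\{x,o\}$. A minimizing unit speed geodesic from $x$ to a point of this cell satisfies $r(\gamma(t))\ge t$. It therefore obeys the same curvature bound as a minimizing geodesic from $o$, wherever $x$ is. The second ingredient is a uniform lower bound for the value of $\Theta$ on the cell. We show that such a bound passes from a distant point to all the points near it \emph{with no loss in the constant}, so that it spreads over each end by connectedness. This step replaces the study of the ideal boundary.

Several ideas are borrowed. The overall plan is Yau's, with Croke's inequality replaced by the classical potential estimate of \cite[Section 7.8]{GT}. Comparing $\dist(x,y)$ with $r(y)$, for $y$ in a sector around $x$, is how geodesics are kept away from a fixed compact set in \cite[Lemmas 4.3 and 5.2]{IPRV}. Decompositions into finitely many sectors are familiar from \cite{Abresch,Liu,LT}. What we add is the use of the cell as a domain for volume comparison, and the connectedness argument. The Michael--Simon and logarithmic Sobolev inequalities of \cite{IPRV} are not considered here.
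\medskip

Section \ref{sec:prelim} contains two comparison lemmas. In Section \ref{sec:proof} we estimate the volume of the cells and prove Theorem \ref{th:main}.

\section{Geometric preliminaries}\label{sec:prelim}

From now on $M$ is as in Theorem \ref{th:main}. We write $\omega_n$ for the volume of the Euclidean unit ball, and $\gamma_u(t)=\exp_x(tu)$ for $u$ in the unit sphere $S_xM\subset T_xM$. Note that $\Theta$ is monotone and finitely subadditive, that it vanishes on bounded sets, and that it does not change if the balls in its definition are centered at another point.

For $L\ge0$, set $\kappa_L(t):=\kappa(\max\{t-L,0\})$ and let $j_L$ solve
\[
j_L''=\kappa_Lj_L,\qquad j_L(0)=0,\quad j_L'(0)=1.
\]
This function is convex, so $j_L\le tj_L'$ and $j_L''\le t\kappa_Lj_L'$. Integrating, we get
\begin{equation}\label{e:j}
t\le j_L(t)\le\Lambda_Lt,\qquad\Lambda_L:=\exp\int_0^\infty t\,\kappa_L(t)\,dt<\infty.
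\end{equation}
We also introduce the enlarged cells
\[
V_L(x):=\{y\in M\,:\,\dist(x,y)\le r(y)+L\}.
\]
The parameter $L$ serves only to handle points near $o$: by the triangle inequality, $V_L(x)=M$ when $r(x)\le L$.

\begin{lemma}\label{lem:cell}
Let $x\in M$ and $L\ge0$, and write $V=V_L(x)$ and $\lambda=\Lambda_L^{n-1}$. Then, for all $s>0$ and all $f\in C_c^\infty(M)$,
\begin{align}
|V\cap B_s(x)|&\le\lambda\,\omega_ns^n,\label{e:upper}\\
\Theta(V)\,s^n&\le\lambda\,|B_s(x)|,\label{e:lower}\\
n\,\Theta(V)\,|f(x)|&\le\lambda\int_M\frac{|\nabla f(y)|}{\dist(x,y)^{n-1}}\,dy.\label{e:potential}
\end{align}
\end{lemma}

\begin{proof}
For $u\in S_xM$, let $I_u$ be the set of times $t>0$, smaller than the cut time of $u$, at which $r(\gamma_u(t))\ge t-L$. Before the cut time, this condition means that $\gamma_u(t)\in V$. Since $t-r(\gamma_u(t))$ is non-decreasing, $I_u$ is an initial interval of $(0,\infty)$, possibly empty. Since $\kappa$ is non-increasing,
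\[
\mathrm{Ric}(\dot\gamma_u,\dot\gamma_u)\ge-(n-1)\kappa_L(t)\qquad\text{on }I_u.
\]
Let $J(t,u)\,dt\,du$ be the volume element in polar coordinates at $x$. Bishop's inequality gives $(J^{1/(n-1)})''\le\kappa_LJ^{1/(n-1)}$ on $I_u$, so that $J/j_L^{n-1}$ is non-increasing there and at most $1$; see \cite[Chapter 2]{PRS}. Define $w(t,u):=J(t,u)/j_L(t)^{n-1}$ for $t\in I_u$, and $w(t,u):=0$ otherwise. Then $0\le w\le1$, $w$ is non-increasing in $t$, and
\begin{equation}\label{e:polar}
\int_V\phi=\int_{S_xM}\int_0^\infty\phi(\gamma_u(t))\,w(t,u)\,j_L(t)^{n-1}\,dt\,du
\end{equation}
for every Borel function $\phi\ge0$. By \eqref{e:j}, it follows that
\[
\frac{|V\cap B_s(x)|}{s^n}\le\lambda\int_{S_xM}\int_0^1w(s\tau,u)\,\tau^{n-1}\,d\tau\,du.
\]
This proves \eqref{e:upper}. Moreover, setting $a(u):=\lim_{t\to\infty}w(t,u)$ and letting $s\to\infty$, we obtain
\[
n\,\Theta(V)\le\lambda\int_{S_xM}a(u)\,du.
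\]
On the other hand, $w\,j_L^{n-1}\ge a(u)\,t^{n-1}$, so \eqref{e:polar} yields
\[
\int_M\phi\ge\int_{S_xM}a(u)\int_0^\infty\phi(\gamma_u(t))\,t^{n-1}\,dt\,du.
\]
If $a(u)>0$, then $I_u=(0,\infty)$ and $\gamma_u$ is a ray. For such $u$, the inner integral equals $s^n/n$ when $\phi=\chi_{B_s(x)}$, and it is at least $|f(x)|$ when $\phi=|\nabla f|\dist(x,\cdot)^{1-n}$. This gives \eqref{e:lower} and \eqref{e:potential}.
\end{proof}

A point of $B_s(x)\setminus V_0(x)$ lies in $B_s(o)$, and $V_0(o)=M$. Applying \eqref{e:upper} at $x$ and at $o$, we deduce that
\begin{equation}\label{e:balls}
|B_s(x)|\le b\,s^n\qquad\forall\,x\in M,\ s>0,\qquad\text{where }b:=2\Lambda_0^{n-1}\omega_n.
\end{equation}

The second lemma is a Toponogov-type estimate of the kind proved in \cite{Abresch}. For completeness we derive it from the Hessian comparison, by the usual argument for gradient curves of a semiconcave function (cf. \cite{Petrunin}).

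\begin{lemma}\label{lem:angle}
If $u,v\in S_oM$ and $\gamma_u,\gamma_v$ are minimizing on $[0,T]$, then
\[
\dist(\gamma_u(T),\gamma_v(T))\le\Lambda_0\,T\,|u-v|.
\]
\end{lemma}

\begin{proof}
Write $j=j_0$ and $P(t)=\int_0^tj$. The Hessian comparison theorem \cite[Chapter 2]{PRS} states that $\mathrm{Hess}\,r\le\frac{j'(r)}{j(r)}(g-dr^2)$, that is,
\[
\mathrm{Hess}\,P(r)\le j'(r)\,g.
\]
By Calabi's trick, the latter inequality holds on all of $M$ in the sense of upper barriers.

We may assume $u\ne v$. Set $\ell(t)=\dist(\gamma_u(t),\gamma_v(t))$ and fix $t\in(0,T)$. Then $\ell=\ell(t)>0$, and $r$ is smooth near $\gamma_u(t)$ and $\gamma_v(t)$. Let $c:[0,\ell]\to M$ be a minimizing unit speed geodesic from $\gamma_u(t)$ to $\gamma_v(t)$, and let
\[
\psi(s):=P(r(c(s)))+\tfrac12\,j'(t)\,s(\ell-s),
\]
so that $\psi(0)=\psi(\ell)=P(t)$. Wherever $\psi<P(t)$ we have $r(c(s))<t$, and hence $\psi''\le j'(r(c(s)))-j'(t)\le0$ in the barrier sense. On a component of $\{\psi<P(t)\}$ the function $\psi$ would thus be concave with boundary values $P(t)$, which is impossible. Therefore $\psi\ge P(t)$, and so $\psi'(0)\ge0\ge\psi'(\ell)$. Explicitly,
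\[
-\langle\dot\gamma_u(t),\dot c(0)\rangle\le\frac{j'(t)\,\ell}{2j(t)},\qquad
\langle\dot\gamma_v(t),\dot c(\ell)\rangle\le\frac{j'(t)\,\ell}{2j(t)}.
\]
By the first variation formula, the Lipschitz function $\ell(t)$ satisfies $\ell'\le(j'/j)\,\ell$ almost everywhere. Thus $\ell/j$ is non-increasing. It tends to $|u-v|$ as $t\to0$, and we conclude by \eqref{e:j}.
\end{proof}

\section{Proof of the isoperimetric inequality}\label{sec:proof}

We first show that all the cells are uniformly large at infinity.

\begin{proposition}\label{prop:density}
There exist $\theta_0>0$ and $L\ge0$ such that $\Theta(V_L(x))\ge\theta_0$ for every $x\in M$.
\end{proposition}

\begin{proof}
Cover $S_oM$ by finitely many closed sets $U_i$ of diameter at most $1/(2\Lambda_0)$. Then $M$ is covered by the closed sectors
\[
S_i:=\{\gamma_u(t)\,:\,u\in U_i,\ t\ge0,\ r(\gamma_u(t))=t\}.
\]
Let $F$ be the union of those $S_i$ for which $\Theta(S_i)>0$. There is at least one, since $\Theta(M)>0$; let $\theta_0$ be the least of these positive numbers. By subadditivity,
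\begin{equation}\label{e:full}
\Theta(M\setminus F)=0.
\end{equation}
Define
\[
G:=\{x\in M\,:\,\Theta(V_0(x))\ge\theta_0\}.
\]

First, we claim that points near $F$ belong to $G$:
\begin{equation}\label{e:near}
z\in F,\quad\dist(x,z)\le r(z)/2\quad\Longrightarrow\quad x\in G.
\end{equation}
Indeed, let $z\in S_i$ with $\Theta(S_i)\ge\theta_0$, and let $y\in S_i$ with $r(y)\ge r(z)$. Write $y=\gamma_v(r(y))$ with $v\in U_i$, and set $z'=\gamma_v(r(z))$. Lemma \ref{lem:angle} gives $\dist(z,z')\le r(z)/2$, whence
\[
\dist(x,y)\le\dist(x,z)+\dist(z,z')+\dist(z',y)\le\frac{r(z)}2+\frac{r(z)}2+r(y)-r(z)=r(y).
\]
So $V_0(x)$ contains $S_i$ up to a bounded set, and \eqref{e:near} follows. In particular $F\subset G$.

Conversely, distant points of $G$ are near $F$. Indeed, if $x\in G$, then \eqref{e:lower} gives
\[
|B_{r(x)/4}(x)|\ge4^{-n}\Lambda_0^{1-n}\theta_0\,r(x)^n.
\]
This ball is contained in $B_{2r(x)}(o)$, while $|B_{2s}(o)\setminus F|/s^n\to0$ as $s\to\infty$ by \eqref{e:full}. Hence we can fix a large $R$ such that, whenever $x\in G$ and $r(x)>R$, the ball $B_{r(x)/4}(x)$ contains a point $z\in F$. For every $x'\in B_{R/8}(x)$ we then have
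\[
\dist(x',z)\le\tfrac38\,r(x)\le\tfrac12\,r(z),
\]
so that $B_{R/8}(x)\subset G$ by \eqref{e:near}. Consequently, $G\cap\{r>R\}$ is both open and closed in $\{r>R\}$.

Every unbounded component $E$ of $\{r>R\}$ has $\Theta(E)>0$. By \eqref{e:full} it meets $F\subset G$, and therefore $E\subset G$. The bounded components have bounded union: only finitely many of them meet the compact set $\{r=R+1\}$, and the others lie in $B_{R+1}(o)$. Thus $M\setminus G\subset B_L(o)$ for some $L$. If $x\in G$, then $V_L(x)\supset V_0(x)$; if $x\notin G$, then $V_L(x)=M$. In both cases $\Theta(V_L(x))\ge\theta_0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:main})]
Let $\Omega\subset M$ be a compact domain with smooth boundary, not necessarily connected, and define $\rho$ by $b\rho^n=|\Omega|$. By \eqref{e:balls}, for every $y\in M$,
\begin{align*}
\int_\Omega\frac{dx}{\dist(x,y)^{n-1}}&=(n-1)\int_0^\infty\frac{|\Omega\cap B_s(y)|}{s^n}\,ds\\
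&\le(n-1)\,b\rho+|\Omega|\,\rho^{1-n}=n\,b^{\frac{n-1}n}|\Omega|^{\frac1n}.
\end{align*}
Take $\theta_0$ and $L$ from Proposition \ref{prop:density}. Integrating \eqref{e:potential} over $x\in\Omega$ and using Fubini's theorem, we find
\begin{equation}\label{e:weak}
C\int_\Omega|f|\le|\Omega|^{\frac1n}\int_M|\nabla f|\qquad\forall\,f\in C_c^\infty(M),\qquad C:=\theta_0\,\Lambda_L^{1-n}\,b^{-\frac{n-1}n}.
\end{equation}
Let $\eta$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set $\eta_\delta:=\eta(\dist(\cdot,\Omega)/\delta)$. For small $\delta>0$ we have $\eta_\delta\in C^\infty_c(M)$, and $\int_M\phi\,|\nabla\eta_\delta|\to\int_{\partial\Omega}\phi$ as $\delta\to0$ for every continuous $\phi$. Choosing $f=\eta_\delta$ in \eqref{e:weak} and letting $\delta\to0$ proves \eqref{e:isop}.

The passage to \eqref{e:sob} is the standard one. For $0\le f\in C_c^\infty(M)$, Minkowski's inequality, \eqref{e:isop} at the regular values of $f$, and the coarea formula give
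\[
C\,\|f\|_{\frac n{n-1}}\le C\int_0^\infty|\{f\ge t\}|^{\frac{n-1}n}\,dt\le\int_0^\infty|\partial\{f\ge t\}|\,dt=\int_M|\nabla f|.
\]
Extend $h$ to a non-negative smooth function on $M$, apply this to $f=h\,\eta_\delta$, and let $\delta\to0$.
\end{proof}

\begin{remark}{\rm
The bound on the sectional curvature enters only through Lemma \ref{lem:angle}, and there only for planes tangent to minimizing geodesics from $o$. Everything else uses just $\mathrm{Ric}\ge-(n-1)\kappa(r)$. The argument does not decide whether this Ricci bound alone is sufficient.
}\end{remark}

\end{document}
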